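\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\title{Rank rigidity and acylindrical hyperbolicity from convex walls in CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does the hyperbolic behaviour of irreducible CAT(0) cube complexes come from the cubes, or merely from the presence of a hyperplane? We show that one hyperplane is enough. Let a locally compact group act properly, minimally and without fixed point at infinity on an irreducible proper CAT(0) space with finite-dimensional boundary. If the space is cut in two by a convex subspace on which an open unimodular subgroup acts cocompactly, then the group contains a rank-one isometry. The action need not be cocompact or discrete, the space need not be geodesically complete, and no bounded packing is assumed. In a product without Euclidean factor, the wall comes from a factor which admits a rank-one isometry. We deduce criteria of acylindrical hyperbolicity which apply to non-uniform lattices and to discrete groups of infinite covolume.
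\end{abstract}

\tableofcontents

\section{Introduction}

Many groups are shown to be acylindrically hyperbolic \cite{Osin} by cutting a space into two pieces. Sageev \cite{Sageev} turned a codimension-one subgroup into an action on a CAT(0) cube complex. Caprace and Sageev \cite{CS} proved \emph{rank rigidity} for such actions: an essential action without fixed point at infinity on an irreducible finite-dimensional cube complex has a contracting isometry. Chatterji and Martin \cite{CMa} and Genevois \cite{Gen} derived criteria of acylindrical hyperbolicity from this. In particular, Genevois proved that a finitely generated group is virtually cyclic or virtually acylindrically hyperbolic if it has a finitely generated codimension-one subgroup of uniformly finite height with the bounded packing property. The last question of \cite{Gen} is whether bounded packing can be dropped.

The two hypotheses on the subgroup have different roles. Bounded packing makes the cube complex finite-dimensional \cite{HW}. Finite height compensates for the fact that the action on it is not proper. Our aim is to dispense with both when the group already acts on a CAT(0) space, by working in that space and forgetting the cube complex.

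\begin{definition}\label{def:wall}
Let $X$ be a CAT(0) space. A \emph{wall} is a subspace $W=A\cap B$, where $A$ and $B$ are closed convex subsets, the \emph{halfspaces}, which cover $X$ and both contain points arbitrarily far from $W$. Given a locally compact group $G$ acting on $X$, the wall is \emph{cocompact} if some open unimodular subgroup $H\leq G$ preserves $A$ and $B$ and acts cocompactly on $W$.
\end{definition}

Unimodularity of $H$ is automatic when $G$ is unimodular, and for discrete $G$ only cocompactness has to be checked. Typical examples are lifts of compact two-sided totally geodesic hypersurfaces in nonpositively curved manifolds, and lifts of compact locally convex edge spaces in nonpositively curved graphs of spaces, provided both sides are deep. The ambient manifold or graph of spaces may be non-compact.

An action is \emph{geometrically dense} if it preserves no non-empty proper closed convex subset and fixes no point at infinity. An isometry has \emph{rank one} if it has an axis which bounds no flat half-plane. A space is \emph{irreducible} if it is not a non-trivial metric product. Our main result is:

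\begin{thm}\label{thm:main}
Let $X$ be an irreducible proper CAT(0) space with finite-dimensional Tits boundary, and let $G$ be a locally compact group with a proper and geometrically dense action on $X$. If $X$ has a cocompact wall, then $G$ contains a rank-one isometry.
\end{thm}

The Tits boundary is finite-dimensional as soon as $\mathrm{Isom}(X)$ is cocompact \cite[Theorem C]{Kleiner}. Theorem \ref{thm:main} follows from a description of walls in possibly reducible spaces.

\begin{thm}\label{thm:structure}
Let $X$ be a proper CAT(0) space with finite-dimensional Tits boundary and no Euclidean factor. Let $G$ be a locally compact group with a proper and geometrically dense action on $X$, and let $W=A\cap B$ be a cocompact wall. Then there are a splitting $X=X_1\times X_2$, where $X_2$ may be a point, and an element $g\in G$ such that:
\begin{itemize}
\item $W=W_1\times X_2$ for some $W_1\subset X_1$;
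\item $B\cap gA=\emptyset$;
\item $g$ preserves the splitting and acts on $X_1$ as a rank-one isometry.
\end{itemize}
\end{thm}

\noindent
We obtain two criteria of acylindrical hyperbolicity.

\begin{cor}\label{cor:lattice}
In the setting of Theorem \ref{thm:main}, every lattice of $G$, uniform or not, is acylindrically hyperbolic or virtually cyclic. In particular, this holds for $G$ itself if it is discrete.
\end{cor}

\begin{cor}\label{cor:height}
In the setting of Theorem \ref{thm:structure}, suppose that $G$ is discrete and that $H$ has finite height. Then $G$ is acylindrically hyperbolic or virtually cyclic.
\end{cor}

Thus bounded packing is not needed for subgroups coming from cocompact walls, and finite height only serves to exclude products. We do not answer Genevois' question for arbitrary subgroups of arbitrary groups.

Let us compare with earlier work. Rank rigidity is due to Ballmann and Burns--Spatzier for manifolds (see \cite{Ballmann}). Singular cases were treated by Ballmann--Brin \cite{BB}, Caprace--Fujiwara \cite{CF} and Stadler \cite{Stadler}, among others. Very recently, the rank rigidity conjecture for geometric actions was settled in \cite{RH}, and a proof which does not assume geodesic completeness was proposed in \cite{RI}. These theorems need no wall, so we claim no novelty for Theorem \ref{thm:main} when the action is both discrete and cocompact. Our proof is independent of them, and the new point is that neither of these two assumptions is made. Nor do we assume that the limit set is full, or that a duality condition holds.

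In this generality, the closest result we know is \cite[Theorem A]{CS}. It allows arbitrary hyperplane stabilisers but requires a finite-dimensional cube complex, so neither theorem contains the other. We borrow from \cite{CS} the plan of first skewering a wall and then separating two walls. The arguments of \cite{CS} rely on the Helly property and on a bound for the size of families of pairwise crossing hyperplanes. We have neither, and we use the dimension of the Tits boundary instead.

Section \ref{sec:prelim} gathers the facts on CAT(0) spaces that we need. In Section \ref{sec:skewer} we find two nested translates of the wall. In Section \ref{sec:stable} we show that the common boundary of two nested walls stops shrinking when they are suitably moved apart. The theorems are proved in Section \ref{sec:proof} and the corollaries in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

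Actions are continuous and isometric. In this section $X$ is a proper CAT(0) space with finite-dimensional Tits boundary. We refer to \cite{BH} for background.

\paragraph{Convex subsets.}
We write $N_s(C)$ for the closed $s$-neighbourhood of $C$. The boundary $\partial X$ is compact in the cone topology. The angle metric $\angle$ is lower semicontinuous for this topology and makes $\partial X$ a complete CAT(1) space.

If $C$ is closed and convex, then $\partial C=\partial N_s(C)$ is compact and $\pi$-convex. If closed convex sets $C_i$ have a common point, then $\partial(\bigcap C_i)=\bigcap\partial C_i$. Passing to neighbourhoods, we see that any intersection of boundaries of closed convex sets is the boundary of a closed convex set. This set can be chosen inside any closed convex set whose boundary contains the intersection.

By the sandwich lemma \cite[II.2.12]{BH}, a flat $F$ with $\partial F\subset\partial C$ is parallel to a flat of $C$, and two parallel flats at distance $s$ span a slab $F\times[0,s]$.

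Let $p\notin C$ have projection $\bar p$ on $C$. By the first variation formula, the derivative of $d(\cdot,C)$ at $p$ along $[p,x]$ is $-\cos\angle_p(x,\bar p)$. Convexity then gives
\begin{equation}\label{eq:var}
d(x,C)\geq d(p,C)-d(p,x)\cos\angle_p(x,\bar p).
\end{equation}
If $d(o,C_n)\to\infty$, then the functions $d(\cdot,C_n)-d(o,C_n)$ subconverge to a Busemann function \cite[II.8.22]{BH}.

\paragraph{Small subsets of the boundary.}
Let $\Delta\subset\partial X$ be non-empty, compact and $\pi$-convex. A \emph{centre} of $\Delta$ is a point $c\in\Delta$ with $\angle(c,\xi)\leq\pi/2$ for all $\xi\in\Delta$. We call $\Delta$ \emph{small} if it has a centre. If $\angle(t,\Delta)<\pi/2$ and $p$ is the point of $\Delta$ nearest to $t$, then
\begin{equation}\label{eq:pyth}
\cos\angle(t,\xi)\leq\cos\angle(t,p)\cos\angle(p,\xi)\qquad\text{for all }\xi\in\Delta.
\end{equation}
This is the usual inequality for the projection onto the cone over $\Delta$, which is convex in the Euclidean cone over $\partial X$.

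\begin{thm}\label{thm:facts}
The following statements hold.
\begin{itemize}
\item[(i)] \emph{\cite[Proposition 3.2]{CM1}} If $C_0\supset C_1\supset\cdots$ are non-empty closed convex sets with empty intersection, then $\bigcap\partial C_n$ is non-empty and small.
\item[(ii)] \emph{\cite[Theorem 1.3 and Proposition 1.4]{BL}} A small set has a centre fixed by every isometry preserving it. There is $\kappa>0$ such that every finite subset of $\partial X$ of diameter at most $\pi/2$ lies in a ball of radius $\pi/2-\kappa$.
\item[(iii)] \emph{\cite[Proposition 3.6]{CM1}} Let $C$ be closed and convex, with $\Delta=\partial C$ non-empty and not small. Then $C$ contains a minimal closed convex set with boundary $\Delta$. The union $P(\Delta)$ of all such minimal subsets of $X$ is closed and convex, and it splits as $Y\times Y^\perp$ so that they are exactly the fibres $Y\times\{z\}$.
\item[(iv)] \emph{\cite[Theorem M]{CM2}} If a unimodular group acts properly and cocompactly on a proper CAT(0) space $Y$ and fixes $c\in\partial Y$, then $c$ lies in the boundary of the Euclidean factor of a quasi-dense closed convex subset. In particular, exactly one point of $\partial Y$ is at angle $\pi$ from $c$.
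\item[(v)] \emph{\cite[Proposition 1.5]{CM1}, \cite[Theorem 1.6]{AB}} Suppose that $X$ has a geometrically dense action. Then no proper closed convex subset has boundary $\partial X$. If moreover $X$ has no Euclidean factor, then no Busemann function is affine.
\end{itemize}
\end{thm}

\noindent
In (iii), an isometry preserving $\Delta$ preserves $P(\Delta)$ and its splitting. We set $P(\emptyset)=X$, with $Y$ a point. We also need a classical packing argument.

\begin{lemma}\label{lem:volume}
Let $Y$ be a proper CAT(0) space with cocompact isometry group, and let $\psi:Y\to Y$ be an isometric embedding. Then $\partial\psi(Y)=\partial Y$.
\end{lemma}

\begin{proof}
Let every orbit of $\mathrm{Isom}(Y)$ be $D$-dense. Consider the largest cardinality of a $1$-separated set contained in a ball of radius $D+2$, and call $y$ \emph{good} if the ball around $y$ attains it. Good points are $D$-dense. If $y$ is good, then by maximality every point within $D+2$ of $\psi(y)$ is within $1$ of $\psi(Y)$. So no point is at distance exactly $2$ from $\psi(Y)$, and $\psi(Y)$ is $2$-dense.
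\end{proof}

\paragraph{Walls.}
From now on, $X$, $G$, $W=A\cap B$ and $H$ are as in Theorem \ref{thm:structure}, and $o\in X$ is a basepoint. Set $\W=G/H$. For $v=fH\in\W$, write $W_v,A_v,B_v,H_v$ for $fW,fA,fB,fHf^{-1}$. A path from $A_v$ to $B_v$ meets $W_v$. We have $\partial X=\partial A_v\cup\partial B_v$ and $\partial W_v=\partial A_v\cap\partial B_v$.

The action is proper and $H$ is open and cocompact on $W$, so a compact set meets $W_v$ for only finitely many $v$. A ball which meets a wall can be translated to meet a fixed compact subset of $W$. Hence there is a function $N$ such that every ball of radius $s$ meets at most $N(s)$ walls.

\begin{lemma}\label{lem:inter}
Let $K\leq G$ act cocompactly on a closed convex set $Y$. For $v\in\W$ and $s\geq0$, the group $K\cap H_v$ acts cocompactly on $Y\cap N_s(W_v)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be compact with $K\Omega=Y$. Only finitely many walls $k_1^{-1}v,\dots,k_m^{-1}v$ of the $K$-orbit of $v$ meet $N_s(\Omega)$. If $x\in k\Omega\cap N_s(W_v)$, then $k^{-1}v=k_i^{-1}v$ for some $i$. So $x\in(K\cap H_v)k_i\Omega$.
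\end{proof}

\begin{lemma}\label{lem:diverge}
Let $v,w\in\W$ and let $R=W_v\cap N_s(W_w)$ be non-empty. There is a constant $C$ such that
$$d(x,R)\leq C\,\big(d(x,W_v)+d(x,W_w)+1\big)\qquad\text{for all }x\in X.$$
For $s=0$, one constant $C_0$ works for all pairs of intersecting walls.
\end{lemma}

\begin{proof}
The convex function $f=d(\cdot,W_v)+d(\cdot,W_w)$ is at most $s$ on $R$. By Lemma \ref{lem:inter}, the group $H_v\cap H_w$, which preserves $R$, acts cocompactly on $\{f\leq s+1\}$. So this set lies in some $N_D(R)$. Suppose that $d(x,R)>D+1$. Along the geodesic from the projection of $x$ on $R$ to $x$, the function $f$ increases by at least $1$ during the first $D+1$ units of time. By convexity, $f(x)\geq d(x,R)/(D+1)$. The last assertion holds because there are finitely many $G$-orbits of pairs of intersecting walls.
\end{proof}

\begin{lemma}\label{lem:notsmall}
Let $K$ be an open subgroup of some $H_v$, acting cocompactly on a closed convex set $Y$. Let $\Delta=\partial Y\cap\bigcap_{u\in U}\partial W_u$ for some $U\subset\W$. If $\Delta$ is non-empty and $K$-invariant, then it is not small.
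\end{lemma}

\begin{proof}
Otherwise $K$ fixes a centre $c$ of $\Delta$. Open subgroups of $H_v$ are unimodular, so $c$ has a unique antipode $c^*$ in $\partial Y$ by Theorem \ref{thm:facts}(iv). Let $u\in U$, and apply the same result to $K\cap H_u$ acting on $Y\cap N_s(W_u)$, with $s$ large. We find an antipode of $c$ in $\partial Y\cap\partial W_u$, which must be $c^*$. Hence $c^*\in\Delta$, contradicting the fact that $c$ is a centre.
\end{proof}

For $v,w\in\W$, write $v<w$ if $B_v\cap A_w=\emptyset$. In this case $A_w\subset A_v\setminus W_v$ and $B_v\subset B_w\setminus W_w$, so $<$ is a $G$-invariant strict partial order. Exchanging $A$ and $B$ reverses it.

\section{Skewering a wall}\label{sec:skewer}

The main result of this section is:

\begin{prop}\label{prop:nested}
There exist $v,w\in\W$ with $v<w$.
\end{prop}

\noindent
We will find a flat which is crossed orthogonally by many walls. Two of them will be almost parallel, and Lemma \ref{lem:diverge} will prevent them from meeting. We first measure how many walls separate two points. Set
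$$\chi_v(x)=\min\big(1,d(x,B_v)\big),\qquad \rho(x,y)=\sum_{v\in\W}|\chi_v(x)-\chi_v(y)|.$$
This is a $G$-invariant pseudo-metric. A wall contributes only if $[x,y]$ meets $N_1(W_v)$, so $\rho\leq N(2)(d+1)$. The next proof combines the standard use of harmonic cocycles with an averaging argument from \cite{AB}.

\begin{lemma}\label{lem:linear}
There are $\delta>0$ and arbitrarily long geodesics $[x,y]$ with $\rho(x,y)\geq\delta\,d(x,y)$.
\end{lemma}

\begin{proof}
We first show that $\W$ has no $G$-invariant mean. Suppose it has one. Let $\mathcal F$ be the compact closure of the set of functions $d(\cdot,W_v)-d(o,W_v)$, on which $G$ acts by translating and renormalising at $o$. The mean gives an invariant probability measure $\mu$ on $\mathcal F$. The convex function $F=\int_{\mathcal F} f\,d\mu(f)$ satisfies $F(\gamma x)=F(x)+F(\gamma o)$, so $G$ permutes its sublevel sets.

If $F$ had no minimum, Theorem \ref{thm:facts}(i) and (ii) would give a fixed point at infinity. So $F$ has a minimum, and by minimality of the action it is constant. Hence every function in the support of $\mu$ is affine. But $d(\cdot,W_v)$ is not affine, since it vanishes in the interior of a geodesic from $A_v\setminus W_v$ to $B_v\setminus W_v$. The other elements of $\mathcal F$ are Busemann functions, which are not affine by Theorem \ref{thm:facts}(v). This is a contradiction.

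So the representation $\pi$ of the abstract group $G$ on $\ell^2(\W)$ has no almost invariant vectors. There is therefore a finite set $S_0\subset G$ such that, for every finite symmetric $S\supset S_0$, the operator $1-M_S$ is invertible, where $M_S$ is the average of the $\pi(s)$, $s\in S$. Consider the cocycle $b(\gamma)=\chi(\gamma o)-\chi(o)\in\ell^2(\W)$, where $\chi(x)=(\chi_v(x))_v$. It satisfies $\|b(\gamma)\|^2\leq\rho(o,\gamma o)$. Choose $z_S\in\ell^2(\W)$ such that the cocycle $b_S(\gamma)=b(\gamma)+\pi(\gamma)z_S-z_S$ has mean zero on $S$.

Suppose that $b_S$ vanishes on $S$ for every such $S$. Then $z=z_S$ does not depend on $S$, and $\chi(o)+z$ is a $G$-invariant function on $\W$, hence constant. So $\chi_v(o)$ has a limit as $v\to\infty$. On the other hand, the orbit $Go$ lies in no $N_s(B)$, because otherwise $\bigcap_\gamma\gamma N_s(B)$ would be a non-empty proper invariant closed convex set. The same holds for $A$. So $\chi_v(o)$ takes each of the values $0$ and $1$ infinitely often, a contradiction.

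Fix $S$ such that $b_S$ does not vanish on $S$. If $\gamma_n$ is a product of $n$ independent uniform elements of $S$, then $\mathbb E\|b_S(\gamma_n)\|^2=n\,\mathbb E\|b_S(\gamma_1)\|^2$. Since $b-b_S$ is bounded, we find products $\gamma_n$ for which $\rho(o,\gamma_no)$ is at least linear in $n$. The distance $d(o,\gamma_no)$ is at most linear in $n$, and it tends to infinity because $\rho\leq N(2)(d+1)$.
\end{proof}

Say that a path $c$ \emph{$L$-crosses} $W_v$ at time $t$ if $c(t)\in W_v$, and $c(t-L)$ and $c(t+L)$ lie in different halfspaces, at distance at least $1$ from $W_v$.

\begin{lemma}\label{lem:cross}
For each $\delta>0$ there is $L$ with the following property. If $T$ is large and $c:[0,T]\to X$ is a geodesic with $\rho(c(0),c(T))\geq\delta T$, then $c$ $L$-crosses at least $\delta T/2$ walls.
\end{lemma}

\begin{proof}
At least $\delta T$ walls satisfy $\chi_v(c(0))\neq\chi_v(c(T))$. For each of them, $I_v=c^{-1}(N_1(W_v))$ is a non-empty interval, and $\sum|I_v|\leq N(1)T$. Set $L=4N(1)/\delta$. At most $\delta T/4$ of these intervals have length at least $L$, and boundedly many come within $L$ of an endpoint of $[0,T]$. Each remaining wall separates the endpoints of $c$ and is $L$-crossed.
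\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nested}]
Call $k\geq1$ \emph{admissible} if there are $\delta>0$ and isometric embeddings
$$\varphi_n:[0,T_n]\times[-R_n,R_n]^{k-1}\to X,\qquad T_n,R_n\to\infty,$$
with $\rho(\varphi_n(0),\varphi_n(T_ne_1))\geq\delta T_n$. By Lemma \ref{lem:linear}, $k=1$ is admissible.

Given an admissible $k$, take $L$ from Lemma \ref{lem:cross}. Let $\mathcal L$ be the space of $1$-Lipschitz maps $\R^k\to X$ modulo $G$. It is locally compact and second countable, and it carries the flow $\theta_t\varphi=\varphi(\cdot+te_1)$. Let $E\subset\mathcal L$ be the compact set of those $\varphi$ for which $t\mapsto\varphi(te_1)$ $L$-crosses a wall at some time in $[0,1]$.

Extend $\varphi_n$ to $\R^k$ by projecting onto its domain. A unit segment meets at most $N(1)$ walls, so $\theta_t\varphi_n\in E$ for a proportion of the times $t\in[0,T_n]$ which is bounded away from zero. A vague limit of the measures $\frac1{T_n}\int_0^{T_n}\delta_{\theta_t\varphi_n}dt$ is thus a finite invariant measure $m$ with $m(E)>0$. It is carried by isometric embeddings. In particular $X$ contains a $k$-flat, so the admissible integers are bounded. From now on, $k$ is the largest one.

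By the Poincar\'e and Birkhoff theorems, $m$-almost every $\varphi\in E$ is recurrent in both time directions and returns to $E$ with positive frequency. Call such a flat \emph{typical}. By convexity, each wall $L$-crossed during $[L,T-L]$ contributes $1$ to $\rho(\varphi(0),\varphi(Te_1))$, and all its crossing times lie in an interval of length $2L$. So for a typical $\varphi$ there is $\delta_\varphi>0$ with
\begin{equation}\label{eq:rate}
\rho(\varphi(0),\varphi(Te_1))\geq\delta_\varphi T\qquad\text{for all large }T.
\end{equation}

Consider a typical $\varphi$ and a wall witnessing $\varphi\in E$. Let $C^-$ and $C^+$ be its halfspaces, labelled so that $\varphi(te_1)\in C^\pm$ as $t\to\pm\infty$. The sets $\varphi^{-1}(C^\pm)$ are proper closed convex sets covering $\R^k$. So they are opposite Euclidean halfspaces. Let $\nu$ be their unit normal pointing into $\varphi^{-1}(C^+)$. By convexity,
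$$d(\varphi(x),C^-)=h^-(\langle x,\nu\rangle),\qquad d(\varphi(x),C^+)=h^+(-\langle x,\nu\rangle)$$
for some non-decreasing convex $1$-Lipschitz functions $h^\pm$. The crossing condition gives $\langle e_1,\nu\rangle\geq1/L$.

\begin{claim}\label{claim:slope}
The slopes of $h^-$ and $h^+$ tend to $1$ at $+\infty$.
\end{claim}

Suppose that the slope of $h^-$ tends to $\sigma<1$. Choose $t_n\to+\infty$ and $g_n\in G$ with $g_n\theta_{t_n}\varphi\to\varphi$. The functions $d(\cdot,g_nC^-)-d(\varphi(0),g_nC^-)$ subconverge to the Busemann function $\beta$ of a point $\zeta$, and $\beta(\varphi(x))=\sigma\langle x,\nu\rangle$.

Let $p\neq q$ lie in $F=\varphi(\R^k)$. By the first variation formula, $\angle_p(q,\zeta)+\angle_q(p,\zeta)=\pi$ and $|\cos\angle_p(q,\zeta)|\leq\sigma$. So $p$, $q$ and $\zeta$ span a flat half-strip \cite[II.9.3]{BH}. Consequently, pushing $F$ a distance $s$ towards $\zeta$ gives a parallel flat, at distance at least $s\sqrt{1-\sigma^2}$ from $F$. Thus $X$ contains slabs $F\times[0,2R]$ with $R$ arbitrarily large. For $T$ large compared to $R$, the segment $\varphi([0,T]e_1)\times\{R\}$ has $\rho$-length at least $\delta_\varphi T/2$, by \eqref{eq:rate}. So $k+1$ is admissible, a contradiction. For $h^+$, take $t_n\to-\infty$. This proves the claim.

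\medskip
Fix a small $\varepsilon>0$. Consider a unit vector $\nu_0$, an integer $T_0$ and a choice between $A$ and $B$. To these data associate the closed set $E'\subset E$ of flats having a witness wall such that:
\begin{itemize}
\item $C^+$ is $A_v$ or $B_v$, according to the choice made;
\item $|\nu-\nu_0|\leq\varepsilon$;
\item $h^-$ and $h^+$ have slope at least $1-\varepsilon$ on $[T_0,\infty)$.
\end{itemize}
By the claim, countably many such sets cover almost all of $E$, so one of them has positive measure. Hence there is $\varphi\in E'$ with $\theta_t\varphi\in E'$ for arbitrarily large $t$. For such a $t$, let $W'$ and $W''$ be witness walls for $\varphi$ and $\theta_t\varphi$, with normals $\nu'$ and $\nu''$. Let $C'$ be the negative halfspace of $W'$ and $C''$ the positive halfspace of $W''$. Because of the first condition, it suffices to prove that $C'\cap C''=\emptyset$.

Suppose not, and set $p=\varphi(te_1/2)$. The other three intersections of a halfspace of $W'$ with a halfspace of $W''$ are non-empty, as they contain $p$ and the two ends of the line $\varphi(\R e_1)$. For two disjoint walls, one of the four intersections is always empty. So $W'$ meets $W''$, and Lemma \ref{lem:diverge} gives $z\in W'\cap W''$ with $d(p,z)\leq3C_0t$.

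By convexity, $d(p,C')$ and $d(p,C'')$ are at least $t/(3L)$ for large $t$. Let $p'$ and $p''$ be the projections of $p$ on $C'$ and $C''$. Applying \eqref{eq:var} to $z$, we see that $\cos\angle_p(z,p')$ and $\cos\angle_p(z,p'')$ are at least $1/(9LC_0)$. Therefore
$$\angle_p(p',p'')\leq2\arccos\big(1/(9LC_0)\big)<\pi,$$
and this bound does not depend on $\varepsilon$.

On the other hand, moving from $p$ by the vector $-\nu'$ in the flat decreases $d(\cdot,C')$ by at least $1-\varepsilon$. By \eqref{eq:var}, the direction $-\nu'$ makes an angle at most $\arccos(1-\varepsilon)$ with $[p,p']$. The same holds for $\nu''$ and $[p,p'']$. Since $|\nu'-\nu''|\leq2\varepsilon$, the angle $\angle_p(p',p'')$ is as close to $\pi$ as we wish when $\varepsilon$ is small. This is a contradiction.
\end{proof}

\section{Stable pairs of walls}\label{sec:stable}

For $v<w$, set
$$Z(v,w)=\partial W_v\cap\partial W_w=\partial B_v\cap\partial A_w.$$
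The second expression shows that $Z(v',w')\subset Z(v,w)$ whenever $v'\leq v<w\leq w'$. Set also
$$\Delta^-(v)=\bigcap_{u\leq v}\partial W_u,\qquad\Delta^+(w)=\bigcap_{u\geq w}\partial W_u.$$
The pair $v<w$ is \emph{stable} if $Z(v,w)\subset\Delta^-(v)\cap\Delta^+(w)$. Equivalently, $Z(v',w')=Z(v,w)$ for all $v'\leq v$ and $w'\geq w$. Stable pairs play the role of the strongly separated hyperplanes of \cite{CS}. The main result of this section is:

\begin{prop}\label{prop:stable}
There exists a stable pair.
\end{prop}

\noindent
No descending chain condition is available for the sets $Z(v,w)$, so the proof is indirect. We begin with the following observation.

\begin{lemma}\label{lem:constant}
The set $\Delta^-(v)$ is either empty or not small. If $u<v$, then $\Delta^-(u)=\Delta^-(v)$.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{lem:notsmall}, applied to $H_v$ and $W_v$. For the second, note that $\Delta^-(v)\subset\Delta^-(u)$, and that $\Delta^-(v)=f\Delta^-(u)$ for any $f\in G$ with $fu=v$. We may assume that these sets are non-empty.

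Apply Theorem \ref{thm:facts}(iii) to $\Delta^-(u)$ inside $W_u$. The resulting product is $H_u$-invariant, hence cocompact. So we get a minimal closed convex set $Y$ with boundary $\Delta^-(u)$ whose isometry group is cocompact. Now $Y$ contains a minimal closed convex set $Y'$ with boundary $\Delta^-(v)$. Since $fY$ is another one, $Y'$ is isometric to $Y$. Lemma \ref{lem:volume} gives $\partial Y'=\partial Y$.
\end{proof}

The \emph{rank} of a pair $v<w$ is the largest dimension of a flat whose boundary lies in $Z(v,w)$. By Proposition \ref{prop:nested} there is at least one pair. Let $r$ be the smallest rank of a pair.

\begin{lemma}\label{lem:oneside}
Suppose that $r\geq1$ and that $v<w$ has rank $r$. Then there is $w'>v$ with $Z(v,w')\subset Z(v,w)\cap\Delta^+(w')$.
\end{lemma}

\begin{proof}
Suppose that there is no such $w'$.

\medskip\noindent
\emph{Step 1: convex sets escaping to infinity.} We construct walls $w_n>v$, closed convex sets $Y_0\supset Y_1\supset\cdots$, and open subgroups $K_n\leq H_v$ acting cocompactly on $Y_n$, such that
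$$\partial Y_n=Z(v,w_n),\qquad d(o,Y_n)\geq n.$$
Start with $w_0=w$, $K_0=H_v\cap H_w$ and $Y_0=W_v\cap N_s(W_w)$ for $s$ large. Suppose that stage $n$ is done. By assumption there is $u>w_n$ with $\partial Y_n\not\subset\partial W_u$. For $s$ large, $Y'=Y_n\cap N_s(W_u)$ is non-empty, and its boundary is $Z(v,u)\neq\partial Y_n$. So $Y_n$ has points arbitrarily far from $Y'$. By cocompactness, there is $k\in K_n$ with $d(o,kY')\geq n+1$. Set $w_{n+1}=ku$, $Y_{n+1}=kY'$ and $K_{n+1}=k(K_n\cap H_u)k^{-1}$.

For $u\leq v$, define
$$Z(u)=\bigcap_nZ(u,w_n)=\partial W_u\cap\bigcap_n\partial Y_n.$$
If $u'\leq u$, then $Z(u')\subset Z(u)$.

We claim that $Z(u)$ is non-empty and small. Let $Y^u=Y_0\cap N_s(W_u)$, with $s$ large. By the choice of $r$, the set $\partial Y^u\cap\partial Y_n=Z(u,w_n)$ contains the boundary of an $r$-flat. So $Y^u$ and $Y_n$ contain parallel $r$-flats, which span a slab in $Y_0$. Since $Y_0$ is cocompact and has no $(r+1)$-flat, the width of this slab is at most some $D$ independent of $n$. Thus the sets $Y^u\cap N_D(Y_n)$ are non-empty and nested, and their intersection is empty. The claim follows from Theorem \ref{thm:facts}(i).

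\medskip\noindent
\emph{Step 2: centres cannot be pushed away forever.} We show that, for every $\delta\in(0,\pi/2)$, there are $u\leq v$ and a centre $p$ of $Z(u)$ such that
\begin{equation}\label{eq:near}
\angle(p,Z(u'))\leq\delta\qquad\text{for all }u'\leq u.
\end{equation}
Suppose that this fails for some $\delta$.

First, let $c$ be a centre of $Z(u)$ and let $\varepsilon>0$. We check that $\angle(c,Z(u'))\geq\pi/2-\varepsilon$ for some $u'\leq u$. Otherwise $a(u'):=\cos\angle(c,Z(u'))\geq\sin\varepsilon$ for all $u'\leq u$. By \eqref{eq:pyth}, the point $p(u')$ of $Z(u')$ nearest to $c$ is a centre of $Z(u')$. So there is $u''\leq u'$ with $\angle(p(u'),Z(u''))>\delta$, and \eqref{eq:pyth} gives $a(u'')\leq a(u')\cos\delta$. Iterating contradicts the lower bound on $a$.

Now let $\kappa\in(0,\pi/2)$ be given by Theorem \ref{thm:facts}(ii), and let $n$ be any integer. By the previous paragraph, there are $v=u_0\geq u_1\geq\dots\geq u_n$ and centres $c_i$ of $Z(u_i)$ such that
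$$\angle(c_i,Z(u_{i+1}))\geq\pi/2-\kappa/2.$$
The $c_i$ are pairwise at angle at most $\pi/2$, so some $t\in\partial X$ is within $\pi/2-\kappa$ of all of them. Let $t_i$ be the point of $Z(u_i)$ nearest to $t$. By \eqref{eq:pyth}, $\angle(t_i,c_i)\leq\pi/2-\kappa$. Hence $\angle(t_i,t_{i+1})\geq\kappa/2$, and \eqref{eq:pyth} gives
$$\cos\angle(t,t_{i+1})\leq\cos\angle(t,t_i)\cos(\kappa/2).$$
Therefore $\sin\kappa\leq\cos\angle(t,t_n)\leq\cos^n(\kappa/2)$, which is absurd for large $n$.

\medskip\noindent
\emph{Step 3: conclusion.} Let $u_j$ and $p_j$ satisfy \eqref{eq:near} with $\delta=1/j$. Choose $f_j\in G$ with $f_ju_j=v$, and pass to a subsequence so that $f_jp_j$ converges to some $q$ in the cone topology. For every $u\leq v$ we have $\angle(f_jp_j,\partial W_u)\leq1/j$. By compactness and lower semicontinuity, $q\in\partial W_u$. Thus $q\in\Delta^-(v)$.

By Lemma \ref{lem:constant}, $\Delta^-(u_j)=\Delta^-(w_n)\subset\partial W_{w_n}$ for every $n$. So $\Delta^-(u_j)\subset Z(u_j)$, which lies within $\pi/2$ of $p_j$. Applying $f_j$ and passing to the limit, we find that $\Delta^-(v)$ lies within $\pi/2$ of $q$. So $\Delta^-(v)$ is non-empty and small, contradicting Lemma \ref{lem:constant}.
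\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $v_0<w_0$ have rank $r$. The set $Z(v_0,w_0)$ is the boundary of a cocompact convex set, and an unbounded such set contains a line. So if $r=0$, then $Z(v_0,w_0)$ is empty and the pair is stable.

If $r\geq1$, Lemma \ref{lem:oneside} gives $w>v_0$ such that $Z(v_0,w)\subset\Delta^+(w)$ and $v_0<w$ has rank $r$. The same lemma, with $A$ and $B$ exchanged, gives $v<w$ with $Z(v,w)\subset Z(v_0,w)\cap\Delta^-(v)$. This pair is stable.
\end{proof}

\section{Contraction and splitting}\label{sec:proof}

Fix a stable pair $v_0<v_1$. After translating it, we may assume that $W_{v_0}=W$. Choose $g\in G$ with $gv_0=v_1$, and write $v_i=g^iv_0$, $W_i=W_{v_i}$, $A_i=A_{v_i}$ and $B_i=B_{v_i}$. Let $Z=Z(v_0,v_1)$. Stability gives
$$gZ=Z(v_1,v_2)\supset Z(v_0,v_2)=Z,$$
and similarly $g^{-1}Z\supset Z$. So $gZ=Z$, every pair $v_i<v_{i+1}$ is stable, and $Z(v_i,v_j)=Z$ for all $i<j$.

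By Lemma \ref{lem:inter}, $\lambda=d(W_0,W_1)$ is positive. Hence $d(B_i,A_j)\geq\lambda(j-i)$ for $i<j$. In particular, every point of $X$ lies in some $A_i\cap B_{i+1}$.

The set $Z$ is the boundary of the cocompact convex set $R=W_0\cap N_s(W_1)$, for $s$ large. By Lemma \ref{lem:notsmall} it is empty or not small, so we have a $g$-invariant product
$$P=P(Z)=Y\times Y^\perp.$$
The union of the fibres $Y\times\{z\}$ contained in $R$ is $(H_{v_0}\cap H_{v_1})$-invariant, hence quasi-dense in $R$. Its second factor is bounded, since $\partial R=\partial Y$. So $R$ is at finite Hausdorff distance from a fibre $Y_0=Y\times\{z_0\}\subset R$. Set $Y_i=g^iY_0\subset W_i$. Lemma \ref{lem:diverge} provides a constant $C$ such that
\begin{equation}\label{eq:div}
d(x,Y_i)\leq C\,\big(d(x,W_i)+d(x,W_{i+1})+1\big)\qquad\text{for all $x\in X$, $i\in\mathbb Z$.}
\end{equation}

\begin{lemma}
The isometry $\bar g$ of $Y^\perp$ induced by $g$ has an axis $\ell$.
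\end{lemma}

\begin{proof}
Fix $y_0\in Y$. Let $z\in Y^\perp$, and suppose that $x=(y_0,z)$ lies in $A_{i-1}\cap B_i$. Then $[x,g^2x]$ meets $W_i$ and $W_{i+1}$. By \eqref{eq:div}, $d(z,\bar g^iz_0)=d(x,Y_i)$ is bounded in terms of $d(x,g^2x)$, hence in terms of $d(z,\bar gz)$. So $\langle\bar g\rangle$ acts cocompactly on the sublevel sets of the displacement function of $\bar g$, which therefore attains its minimum. The orbits of $\bar g$ are unbounded, because $d(Y_0,Y_i)\geq\lambda|i|$.
\end{proof}

The convex set $Q=Y\times\ell$ is $g$-invariant and at finite Hausdorff distance from $\bigcup_iY_i$. The next proposition says that it behaves like a contracting axis.

\begin{prop}\label{prop:contract}
There are constants $n$ and $D$ such that, for every $i$, every geodesic from $W_i$ to $W_{i+n}$ meets $N_D(Q)$. Moreover, a geodesic line which meets all the $W_i$, with at most one exception, lies in $N_D(Q)$.
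\end{prop}

\begin{proof}
We may assume that $i=0$. Let $n\geq4$, and let $C_1,C_2,\dots$ denote constants independent of $n$. We use two estimates:
\begin{itemize}
\item[(a)] if $x\in A_0\cap B_n$ and $0\leq j\leq n$, then $d(x,W_j)\leq C_1(d(x,Q)+n)$;
\item[(b)] if $x\in W_j$, then $d(x,Q)\leq C_1(d(x,W_{j\pm1})+1)$.
\end{itemize}
Estimate (b) follows from \eqref{eq:div}. For (a), note that $x$ is within $d(x,Q)+C_2$ of some $Y_l\subset W_l$. So $l$ is within $(d(x,Q)+C_2)/\lambda$ of $[0,n]$, and the Hausdorff distance between $Y_l$ and $Y_j$ is at most linear in $|l-j|$.

Consider a geodesic from $W_0$ to $W_n$. It passes through points $x_j\in W_j$ at times $t_0<\dots<t_n$, where $x_0$ and $x_n$ are its endpoints. Let $p$ be a point of $[x_1,x_{n-1}]$ nearest to $Q$, and set $a=d(p,Q)$.

By convexity and (a), $d(x_1,W_0)\leq d(p,W_0)\leq C_1(a+n)$. So (b) gives $d(x_1,Q)\leq C_3(a+n)$, and the same holds for $x_{n-1}$. By convexity and (a) again, every point of $[x_1,x_{n-1}]$ is within $M=C_4(a+n)$ of each of $W_0,\dots,W_n$.

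Set $h=a/C_1-1$, which we may assume positive, and let $1\leq j\leq n-2$. The convex function $d(\cdot,B_j)$ vanishes at $x_j$. By (b) it is at least $h$ at $x_{j+1}$, and it is at most $M$ at $x_{n-1}$. Hence
$$h\,(t_{n-1}-t_j)\leq M(t_{j+1}-t_j).$$
The function $d(\cdot,A_{j+1})$ similarly gives $h(t_{j+1}-t_1)\leq M(t_{j+1}-t_j)$. Adding the two inequalities, we get $h(t_{n-1}-t_1)\leq2M(t_{j+1}-t_j)$. Summing over $j$ yields
$$(n-2)(a/C_1-1)\leq2C_4(a+n).$$
If we fix $n\geq4C_1C_4+4$, this bounds $a$ by a constant $D$.

For the last assertion, the walls meet the line in disjoint intervals. These are arranged in the order of their indices and go to both ends of the line. So the line meets $N_D(Q)$ arbitrarily far in both directions, and it lies in $N_D(Q)$ by convexity.
\end{proof}

Let $\xi_-$ and $\xi_+$ be the endpoints of the lines $\{y\}\times\ell$. These lines go arbitrarily deep into both $A_i$ and $B_i$, for each $i$. So does every line parallel to them. Therefore:
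\begin{equation}\label{eq:parallel}
\text{every geodesic line from $\xi_-$ to $\xi_+$ lies in $N_D(Q)$.}
\end{equation}
In particular $\ell$ bounds no flat half-plane in $Y^\perp$, so $\bar g$ has rank one. It remains to show that $P=X$. This is the purpose of the next lemma.

\begin{lemma}\label{lem:orbit}
For every $f\in G$, the points $f\xi_-$ and $f\xi_+$ belong to $\partial P$.
\end{lemma}

\begin{proof}
Suppose first that $v_i<fv_j$ for some $i$ and $j$. Both pairs $v_{i-1}<v_i$ and $fv_j<fv_{j+1}$ are stable, so
$$Z=Z(v_{i-1},fv_{j+1})=fZ.$$
Hence $fP=P$ and we are done. The case $fv_j<v_i$ is symmetric.

We may thus assume that $B_i\cap fA_j$ and $A_i\cap fB_j$ are non-empty for all $i$ and $j$. A given point of $B_i$ lies in some $fB_j$. Joining it to a point of $B_i\cap fA_{j+n}$, we see that $B_i$ contains a geodesic from $fW_j$ to $fW_{j+n}$. By Proposition \ref{prop:contract}, $B_i$ meets $N_D(fQ)$. This holds for every $i$, and $d(B_{i-l},A_i)\geq\lambda l$. So $fQ$ is contained in no $A_i$. Similarly, it is contained in no $B_i$.

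Now $fQ$ is a union of lines from $f\xi_-$ to $f\xi_+$. If both endpoints lie in $\partial A_i$, then $d(\cdot,A_i)$ is constant on each of these lines. It is positive on one of them, which then lies in $B_i$. So both endpoints lie in $\partial B_i$ as well. The converse holds by symmetry. Thus, for each $i$, one of two things happens:
\begin{itemize}
\item both endpoints lie in $\partial W_i$;
\item each of the lines leaves $A_i$ and leaves $B_i$, and hence meets $W_i$.
\end{itemize}
If the first happens for two values of $i$, then $f\xi_\pm\in Z\subset\partial P$. Otherwise the lines lie in $N_D(Q)$ by Proposition \ref{prop:contract}, and $f\xi_\pm\in\partial Q\subset\partial P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We produce a splitting from an invariant convex subset of the boundary, as in \cite{CM1,Ricks}. The set $\Delta=\bigcap_{f\in G}f\,\partial P$ is $G$-invariant and is the boundary of a closed convex set. It contains $\xi_\pm$ by Lemma \ref{lem:orbit}. It is not small, since $G$ fixes no point at infinity. By minimality, $X=P(\Delta)$. In other words, $X=X'\times X''$ with $\partial X'=\Delta$.

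A line from $\xi_-$ to $\xi_+$ has the form $c\times\{x''\}$, where $c$ is a line of $X'$. By \eqref{eq:parallel}, $c\times X''\subset N_D(Q)$, so $\partial X''\subset\partial P$. The $\pi$-convex set $\partial P$ thus contains $\partial X'$ and $\partial X''$, hence their join $\partial X$. By Theorem \ref{thm:facts}(v), $P=X$.

Set $X_1=Y^\perp$ and $X_2=Y$. We have seen that $g$ preserves this splitting and acts on $X_1$ with rank one, and $B\cap gA=\emptyset$ because $v_0<v_1$. Finally, $\partial X_2=Z\subset\partial W$. So if a fibre $\{x_1\}\times X_2$ meets $W$, the intersection is a closed convex set with boundary $Z$. By minimality of the fibres, it is the whole fibre. Hence $W=W_1'\times X_2$ for some $W_1'\subset X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is a line, then $G$ contains a non-trivial translation by minimality, and this has rank one. Otherwise $X$ has no Euclidean factor and Theorem \ref{thm:structure} applies. Since $X_1$ is unbounded and $X$ is irreducible, $X_2$ is a point.
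\end{proof}

\section{Applications to acylindrical hyperbolicity}\label{sec:appl}

A rank-one isometry of a proper CAT(0) space is contracting \cite[Theorem 5.4]{BF}, and it is WPD in any discrete group acting properly. By \cite[Theorem H]{BBF} and \cite[Theorem 1.2]{Osin}, such a group is acylindrically hyperbolic or virtually cyclic. So in both corollaries it suffices to find a rank-one element.

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Let $\Gamma\leq G$ be a lattice, and let $g\in G$ have a rank-one axis $c$. By Poincar\'e recurrence in $G/\Gamma$, there are elements $\gamma_k=u_kg^{n_k}u_k'\in\Gamma$ with $u_k,u'_k\to1$ and $n_k\to\infty$. Then $\gamma_ko\to c(+\infty)$ and $\gamma_k^{-1}o\to c(-\infty)$. By Ballmann's closing lemma \cite[Lemmas III.3.1 and III.3.2]{Ballmann}, $\gamma_k$ has rank one for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:height}]
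Let $g$ and $X_2$ be given by Theorem \ref{thm:structure}. The cosets $g^iH$ are pairwise distinct, and $\partial X_2\subset\partial(g^iW)$ for all $i$. By Lemma \ref{lem:inter}, for every $n$ the group $\bigcap_{i=0}^ng^iHg^{-i}$ acts cocompactly on a non-empty closed convex set whose boundary contains $\partial X_2$. This group is finite for large $n$, because $H$ has finite height. So $\partial X_2$ is empty and $X_2$ is bounded. Then $g$ has rank one in $X$.
\end{proof}

Let us spell out the link with codimension-one subgroups. Suppose that a discrete group $G$ acts geometrically on $X$, and that a codimension-one subgroup $H$ acts cocompactly on a closed convex set $Y$. Then $H\backslash X$ has at least two ends. So for large $s$, the complement of the image of $W=N_s(Y)$ has at least two unbounded components. Let $U\subset X$ be the preimage of one of them. The sets $A=W\cup U$ and $B=X\setminus U$ are closed, $H$-invariant and convex, since a geodesic leaving one of them would have to leave $W$ and return to it. Thus $W$ is a cocompact wall.

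If moreover $X$ is minimal and has no Euclidean factor, the action is geometrically dense by Theorem \ref{thm:facts}(iv). Corollary \ref{cor:height} then answers the last question of \cite{Gen} positively for the pair $(G,H)$, without passing to a subgroup of finite index.

Cocompactness of the wall stabiliser was used in Lemma \ref{lem:diverge} and, more seriously, throughout Section \ref{sec:stable}. Removing it would give a common generalisation of Theorem \ref{thm:main} and of the locally finite case of \cite[Theorem A]{CS}.

\begin{question}
Does Theorem \ref{thm:main} hold for every wall whose translates form a locally finite family?
\end{question}

\end{document}
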